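# Vertex-Dynamic Correlation Clustering Is as Easy as Static Correlation Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a black-box reduction from correlation clustering under vertex insertions and deletions to static correlation clustering on graphs of constant degree. It loses ε in the approximation ratio and a polylogarithmic factor in time, and it works against an adversary who sees the algorithm's entire state. As a consequence, a (1.3865+ε)-approximation, the best ratio known in polynomial time, can be maintained in polylogarithmic amortized time per vertex update. The previous guarantees were 20+ε with random deletions and O(1) with arbitrary deletions. If computation is unrestricted, polylogarithmic amortized queries and recourse suffice for ratio 1+ε. We also show that amortization is necessary.

## 1. Introduction

The *cost* of a partition of the vertices of a graph is the number of edges between clusters plus the number of non-adjacent pairs inside clusters [4]. OPT denotes the minimum cost.

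**Model.** We use the database model of [10, 13]. The graph starts empty and undergoes at most $n$ updates, with $n$ known. An update either deletes a vertex or inserts a new vertex together with its edges to the present vertices. The algorithm is told only the name of this vertex. It may query the *current* graph for a degree, for the adjacency of a pair, or for a uniformly random neighbor of a vertex.

The algorithm maintains an array holding the cluster of every vertex. Its *recourse* is the number of changes to this array. Updates are chosen by a *white-box* adversary, who sees the algorithm's state and all past random outcomes.

**Previous work.** The following ratios were known with polylogarithmic amortized update time.

| Source | Ratio | Deletions |
|---|---|---|
| Cohen-Addad, Lattanzi, Maggiori, Parotsidis [10] | O(1) | random |
| Dalirrooyfard, Makarychev, Mitrović [13] | 20+ε | random, with deleted vertices kept in the database until purged |
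| Braverman, Dharangutte, Fan, Wang, Xie, Zhou [5] | O(1) | arbitrary, white-box adversary |

Static algorithms do far better. The cluster LP gives ratio 1.485+ε [6], and a suitable LP solution can be found in time near-linear in the number of vertices [7]. García-Soriano and Schohn [14] improved the rounding to obtain 1.3865+ε, the best ratio known in polynomial time.

For *edge* updates, Cao et al. [8] carry the ratio of [7] over to the dynamic setting. They use the fact that an update changes the cost by at most one. A vertex update can change Θ(n) pairs, which the algorithm has no time to read. For recourse alone, an O(1)-approximation with logarithmic recourse was known under insertions [9].

**Results.** Let $\alpha\ge1$ be a constant and let $t\ge 1$ be a nondecreasing function.

> **Hypothesis H(α, t).** For all constants $d$ and $\xi>0$, some algorithm takes an $m$-vertex graph of maximum degree at most $d$, runs in time $O_{d,\xi}(m\,t(m))$, and returns a clustering of expected cost at most $\alpha\,\mathrm{OPT}+\xi m$.

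Since $\mathrm{OPT}\le dm/2$, any family of $(\alpha+\varepsilon)$-approximations with this running time qualifies. Constant success probability is enough, because we can return the best of several runs and the all-singletons clustering.

Throughout, $\tilde O$ hides $\log^{O(1)}n$ and constant factors depending on the fixed parameters.

**Theorem 1.** *Assume H(α, t) and fix $\varepsilon,c>0$. There is a dynamic algorithm for which, against any white-box adversary, the following hold with probability at least $1-n^{-c}$.*

1. *After every update, its clustering costs at most $(\alpha+\varepsilon)\mathrm{OPT}$.*
2. *For every $T$, the first $T$ updates take time $\tilde O(T)\cdot t(O_\varepsilon(n))$, with $\tilde O(T)$ queries and $\tilde O(T)$ recourse.*

**Corollary 2.**

1. *A (1.3865+ε)-approximation can be maintained in polylogarithmic amortized time.*
2. *With unrestricted computation, a (1+ε)-approximation can be maintained with polylogarithmic amortized queries and recourse.*
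3. *The infimum of the ratios maintainable in polylogarithmic amortized time equals the infimum of the ratios achievable statically in time $O_d(m\log^{O(1)}m)$ for every fixed degree bound $d$.*

*Proof.* For (1), the solver of [7] followed by the rounding of [14] is a (1.3865+ε)-approximation running in time $2^{\mathrm{poly}(1/\varepsilon)}m\log^{O(1)}m$ [14, §1.1]. For (2), use exhaustive search. In (3), one direction is Theorem 1. For the other, insert the vertices of a bounded-degree graph one at a time. ∎

**Theorem 3.** *An algorithm that achieves any finite ratio with probability 2/3 needs $\Omega(n^{1/3})$ queries on some update, even if the updates are fixed in advance.*

We do not improve the static ratio. The hidden constants in the reduction are $2^{\mathrm{poly}(1/\varepsilon)}$, so we make no claim of practicality. The proofs of Theorems 1 and 3 are self-contained.

**Outline and credit.** There are two main difficulties. OPT may be far smaller than the number of edges, so additive sampling errors are dangerous. Also, a few high-degree vertices can change all degrees and hide the other edges from sampling.

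- Section 3 maintains near-cliques, called cores, and a set of *free* vertices whose total weight is $O_\varepsilon(\mathrm{OPT})$.
- Section 4 shows that it suffices to solve a problem on the free vertices, up to an error that is small relative to their weight.
- Section 5 solves this problem statically at one weight scale. It runs the black box on a constant-degree vertex sample and lifts the answer to the whole graph.
- Section 6 separates the scales and rebuilds each one lazily.

Cores descend from sparse–dense decomposition and preclustering [2, 11, 12]. Notifying random neighbors comes from [10]. Tolerating high-degree intruders, sampling within degree classes, and revisiting the neighbors of a new cluster also appear in [5]. Reading the neighborhoods of about a 1/degree fraction of the vertices is used in [13]. The lifting step adapts sampling and greedy arguments for dense problems [1, 15, 16], and the scales are separated by shifting [3].

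## 2. Preliminaries

Let $N[v]=N(v)\cup\{v\}$ and $d(v)=|N[v]|$. Put $\sigma(u,v)=1$ for adjacent pairs, $\sigma(u,v)=-1$ for distinct non-adjacent pairs, and $\sigma(v,v)=0$. Extend σ to sets by summation.

The *gain* of a clustering is the sum of σ over the pairs inside clusters, so $\mathrm{cost}=|E|-\mathrm{gain}$. A vertex $v$ in a cluster $S$ takes part in
$$|N[v]\triangle S|=d(v)-1-\sigma(v,S)\tag{1}$$
disagreements. If the maximum degree is at most Δ, breaking a cluster of more than $2\Delta+1$ vertices into singletons does not increase the cost.

Let $\delta\le10^{-4}$ be a sufficiently small multiple of ε, with $1/\delta$ an integer. Set
$$\eta=\delta^3,\qquad \lambda=3/\eta,\qquad D=\lambda^{2/\eta},\qquad \zeta=\eta/D,\qquad L=\lceil C\log n\rceil,$$
where $C$ is large in terms of δ, α and $c$. In bounds on costs and gains, $O(\cdot)$ hides constants that depend only on α.

Define
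$$\rho(v)=\frac1{d(v)}\sum_{u\in N[v]}\min\Big\{1,\frac{|N[u]\triangle N[v]|}{d(v)}\Big\}.$$

**Lemma 4.** $\sum_v\rho(v)d(v)\le7\,\mathrm{OPT}$.

*Proof.* Let $S(v)$ be the cluster of $v$ in an optimal clustering and let $x(v)=|N[v]\triangle S(v)|$. Then $\sum_v x(v)=2\,\mathrm{OPT}$.

If $x(v)\ge d(v)/2$, then $\rho(v)d(v)\le2x(v)$. Otherwise $|S(v)|\le\frac32d(v)$. Since $|N[u]\triangle N[v]|\le x(u)+x(v)$ for $u\in S(v)$,
$$\rho(v)d(v)\le x(v)+\sum_{u\in N[v]\cap S(v)}\frac{x(u)+x(v)}{d(v)}\le2x(v)+\frac3{2|S(v)|}\sum_{u\in S(v)}x(u).$$
Sum over $v$. ∎

Standard sampling gives the following primitives.

- We can list $N[v]$ in time $\tilde O(d(v))$.
- In time $\tilde O(1)$ we can estimate $|N[u]\triangle N[v]|=d(u)+d(v)-2|N[u]\cap N[v]|$ within $\eta d(v)$.
- Hence, in time $\tilde O(1)$, we can run a *cleanliness test* that accepts if $\rho(v)\le\delta^2/2$ and rejects if $\rho(v)>\delta^2$.
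- Given stored disjoint sets $K$, in time $\tilde O(1)$ we obtain integer estimates of all $|N(v)\cap K|$ within $\eta d(v)$. Sets missed by the sample get the estimate 0.

Every randomized subroutine uses fresh coins. Conditioned on the entire past, it fails with probability $n^{-C'}$, where $C'$ is as large as we wish. Until the first failure there are only $\tilde O(n)$ calls. By a union bound we may therefore assume that none fails, whatever the adversary does. Lemma 5 is the only statement about randomness that spans several updates.

## 3. Cores and free vertices

### The data structure

We maintain disjoint vertex sets called *cores*. A core $K$ is born as a set $K^\circ$ and afterwards only loses vertices. We write $k=k_K=|K^\circ|$.

A vertex is *marked* while it awaits processing. An unmarked vertex $v$ carries two values:

- $\tau(v)$, the index of the update during which it was last *stamped*;
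- its *weight* $w(v)$, the value of $d(v)$ at that time.

A neighbor of $v$ is *late* if it was inserted after update $\tau(v)$, and *early* otherwise. Thus $v$ has at most $w(v)-1$ early neighbors.

An unmarked vertex outside the cores also has an integer $g(v)\ge0$. If $g(v)>0$, it has a core $K(v)$, called its *option*. The vertex is *bound* if $g(v)\ge0.9\,w(v)$ and *free* otherwise. The *level* of a free vertex is $\lfloor\log_\lambda w(v)\rfloor$.

We use the following operations.

**Mark(v).** Mark $v$, erase its option, and remove it from its core if it has one. Whenever marking or deletion leaves a core $K$ with fewer than $(1-\delta)k$ vertices, *dissolve* $K$: discard it, and mark its remaining members and all vertices with option $K$.

**Announce(v).** If $v$ has not yet broadcast with the current value of $\lceil\log_2d(v)\rceil$, it *broadcasts*: it marks $L$ independent random neighbors, if it has any neighbors.

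**Stamp(v).** Unmark $v$, reset $\tau(v)$ and $w(v)$, set $g(v)=0$, and erase its option.

**Refresh(v).** Announce $v$ and then stamp it. Obtain integer estimates of $\sigma(v,K)=2|N(v)\cap K|-|K|$ within $2\eta w(v)$ for all cores $K$. If the largest estimate is at least $3\eta w(v)$, let $g(v)$ be this estimate and let $K(v)$ be the corresponding core.

**Found(v).**

1. List $A=N[v]$. Select a set $K^\circ\subseteq A$ that contains every $u\in A$ with $|N[u]\triangle A|\le\delta|A|$ and no $u$ with $|N[u]\triangle A|>2\delta|A|$.
2. Announce all members of $K^\circ$. Then stamp them all and make $K^\circ$ a core.
3. List the neighborhoods of $L$ random members of $K^\circ$, and mark every listed vertex that is in no core. With high probability this marks every non-core vertex with at least $k/3$ neighbors in $K^\circ$.

To process an update, mark the inserted vertex, or remove the deleted vertex from all structures. Then repeat the following two steps.

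- Refresh marked vertices until none remains.
- *Audit.* Sample $L$ free vertices from each nonempty level.
  - If some sampled $v$ passes the cleanliness test, refresh it. If it is not bound afterwards, call Found($v$).
  - Otherwise, if some sampled $v$ has $d(v)<0.95\,w(v)$, refresh it.
  - Otherwise stop.

### Invariants

The next two lemmas concern moments when no marking, broadcast or dissolution is in progress.

**Lemma 5.** *With high probability the following always holds. For every unmarked $v$ and every $s\ge1$, at most $\eta^2s$ late neighbors $u$ of $v$ have ever been announced while $d(u)\le s$. In particular, $v$ has at most $\eta^2s$ unmarked late neighbors of weight at most $s$.*

*Proof.* It suffices to treat integers $s\le n$. Fix $s$, the insertion index of $v$, and an index τ that is at least as large. Consider the neighbors $u$ of $v$ inserted after update τ. For each of them, consider its first broadcast, if any, made while $d(u)\le2s$ and $v$ is present.

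Given the past, each such broadcast misses $v$ with probability at most $e^{-L/(2s)}$. So the probability that the first $\lfloor\eta^2s\rfloor+1$ of them all occur and miss $v$ is at most $e^{-\eta^2L/2}$. Take a union bound over the $n^3$ choices.

A vertex announced with $d(u)\le s$ has broadcast with $d(u)\le2s$. If the lemma failed for $v$, one of these broadcasts would therefore have marked $v$ after update $\tau(v)$. Then $v$ would still be marked or would have a later stamp. ∎

Let $\mathrm{near}(K)$ be the set of unmarked non-core vertices $v$ with $|N(v)\cap K|\ge k/3$ and $w(v)\le4k/\eta$.

**Lemma 6.** *Let $K$ be a core.*

*(a) Each $u\in K$ has $w(u)\le1.1k$. It has at most $4\delta k$ non-neighbors in $K$ and at most $5\delta k$ early neighbors outside $K$.*

*(b) $|\mathrm{near}(K)|\le18\delta k$.*

*(c) If $v$ has option $K$, then $v\in\mathrm{near}(K)$, $g(v)\le2w(v)$, and $|g(v)-\sigma(v,K)|\le\delta k+2\eta w(v)$.*

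*(d) At the end of an update, let $v\in\mathrm{near}(K)$. The neighbors of $v$ in $K$ are early, so $k\le3w(v)$. Moreover $\sigma(v,K)\le g(v)+\delta k+5\eta w(v)$.*

*(e) When Found stamps $K^\circ$, none of its vertices is in another core. Hence the cores stay disjoint.*

*Proof.* (a) Found($v$) is called only if $\rho(v)\le\delta^2$. By Markov's inequality, $|A\setminus K^\circ|\le\delta|A|$. So at birth each member has $|N[u]\triangle K^\circ|\le3\delta|A|\le4\delta k$. Also $|K^\circ\setminus K|\le\delta k$.

(b) By (a) and Lemma 5, each $u\in K$ has at most $5\delta k+4\eta k\le6\delta k$ neighbors in $\mathrm{near}(K)$. Each vertex of $\mathrm{near}(K)$ has at least $k/3$ neighbors in $K$. Count the edges between the two sets.

(c) When the option was chosen, $\sigma(v,K)\ge\eta w(v)>0$ and $g(v)\le(1+2\eta)w(v)$. Hence $w(v)\le k/\eta$, and $v$ had more than $(1-\delta)k/2$ neighbors in $K$. Since then $K$ has lost at most $\delta k$ vertices.

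(d) At the birth of $K$, the vertex $v$ was absent, or was in a core, or was marked by step 3 of Found. In each case its last stamp comes from a later Refresh. At that time all of $K$ was present and $\sigma(v,K)\le g(v)+5\eta w(v)$. Since then $K$ has lost at most $\delta k$ vertices.

(e) Suppose that $u\in K^\circ$ is still in a core $K'$ after the announcements. Put $a=|A|$ and $k'=k_{K'}$. By (a), $(1-5\delta)k'\le d(u)\le(1+2\delta)a$, so $k'\le2a$.

All members of $K^\circ$ have just been announced with $d\le2a$. Every vertex of $A\setminus K'$ is of one of four kinds:

- outside $K^\circ$: at most $\delta a$ vertices;
- outside $N[u]$: at most $2\delta a$;
- a late neighbor of $u$ in $K^\circ$: at most $2\eta^2a$, by Lemma 5;
- an early neighbor of $u$ outside $K'$: at most $10\delta a$.

Also $|K'\setminus A|\le4\delta k'+2\delta a\le10\delta a$. The core $K'$ has lost at most $2\delta a$ vertices since the estimates made in the preceding Refresh($v$). So at that time $|A\triangle K'|\le26\delta a$, and
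$$\sigma(v,K')=a-|A\triangle K'|\ge(1-26\delta)a.$$
That Refresh made $v$ bound, so Found($v$) would not have been called. ∎

**Lemma 7.** *Over the first $T$ updates, this structure takes $\tilde O(T)$ time and performs $\tilde O(T)$ marks and stamps.*

*Proof.* Each vertex broadcasts $O(\log n)$ times, so broadcasts make $\tilde O(T)$ marks directly.

Before a core is dissolved, a vertex leaves it only by being deleted or hit by a broadcast. A dissolved core has lost more than $\delta k$ vertices in this way. The surviving cores are disjoint. Hence the sum of $k_K$ over all cores ever born is $\tilde O(T)$.

Apart from broadcasts, founding a core takes $\tilde O(k)$ time and marks. Dissolving it causes at most $2k$ marks, by Lemma 6(b,c) applied just before the broadcast or deletion that triggers the dissolution. So there are $\tilde O(T)$ marks in total.

An audit that does not stop either makes a free vertex non-free or multiplies its weight by less than 0.95. This happens to a vertex only $O(\log n)$ times before it is marked again. So there are $\tilde O(T)$ audits, each taking $\tilde O(1)$ time apart from the work already counted. ∎

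From now on we consider the state at the end of an update, when no vertex is marked. Let $F$ be the set of free vertices and let $W=w(F)$. Call $v\in F$ *certified* if $d(v)\ge0.95\,w(v)$ and $\rho(v)>\delta^2/2$.

**Lemma 8.** *In each level, at most a ζ fraction of the vertices are uncertified. The uncertified vertices have total weight at most $\eta W$. Moreover,*
$$\eta\sum_{v\text{ certified}}d(v)\le14\,\delta\,\mathrm{OPT},\qquad \eta W\le15\,\delta\,\mathrm{OPT}.$$

*Proof.* Otherwise the last audit would, with high probability, have sampled an uncertified vertex and would not have stopped. Weights within a level differ by a factor of at most λ, so the uncertified weight is at most $\lambda\zeta W\le\eta W$. Lemma 4 now gives
$$0.95(1-\eta)W\le\sum_{v\text{ certified}}d(v)\le14\,\mathrm{OPT}/\delta^2.\qquad∎$$

## 4. Reduction to the free vertices

For $P\subseteq F$, a solution $X$ of the *option problem* on $P$ consists of a set of *takers* and a clustering of the other vertices of $P$. Its value $\mathrm{val}(X)$ is the gain of this clustering plus the sum of $g(v)$ over the takers. Its cost is
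$$\mathrm{cost}_P(X)=|E(P)|+g(P)-\mathrm{val}(X).$$
Equivalently, $X$ pays 1 for each edge of $G[P]$ that is not inside a cluster, 1 for each non-edge inside a cluster, and $g(v)$ for each non-taker $v$. So restricting a solution to a subset never increases its cost. Let $\mathrm{OPT}_P$ be the minimum cost.

The *completion* $\bar X$ of a solution on $F$ is the following clustering of $G$. It contains the clusters of $X$. For each core $K$, it has one cluster consisting of $K$ and all bound vertices and takers with option $K$. Takers without an option become singletons.

**Proposition 9.** *There is a solution $Y$ on $F$ with the following properties.*

*(i) If $S$ is a non-singleton cluster of $Y$ and $v\in S$, then $|S|/3\le w(v)\le|S|/\eta$.*

*(ii) $\mathrm{cost}_F(Y)\le(1+O(\delta))\mathrm{OPT}$.*

*(iii) Every solution $X$ on $F$ satisfies $\mathrm{cost}(\bar X)\le(1+O(\delta))\mathrm{OPT}+\mathrm{val}(Y)-\mathrm{val}(X)$.*

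*Proof.* Charge a penalty $\eta(w(v)-1)$ for each vertex $v$ that is not a singleton. Let $\mathcal O$ be a clustering of $G$ that maximizes gain minus penalty. Splitting a cluster never increases the penalty.

**Step 1: weights match cluster sizes.** Let $v\in S\in\mathcal O$ with $|S|\ge2$. Making $v$ a singleton does not help, so $\sigma(v,S)\ge\eta(w(v)-1)\ge0$. Hence $w(v)\le|S|/\eta$ and $|N[v]\cap S|\ge|S|/2$.

The weight bound holds for all members of $S$. By Lemma 5, $v$ therefore has at most $\eta|S|$ late neighbors in $S$. It follows that $w(v)\ge(\frac12-\eta)|S|\ge|S|/3$.

**Step 2: cores stay together.** Fix a core $K$ and put $\theta=6\delta k$. If $u\in K$ lies in $S\in\mathcal O$, then $|S|\le3w(u)\le4k$. By Lemma 6(a) and Step 1, $u$ has at most θ neighbors in $S\setminus K$ and at most θ non-neighbors in $K$.

Splitting $S$ into $S\cap K$ and $S\setminus K$ does not help. So some $u\in S\cap K$ is adjacent to at least half of $S\setminus K$, and
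$$|S\setminus K|\le2\theta=12\delta k\quad\text{for every cluster }S\text{ that meets }K.\tag{2}$$

Let $S_K$ be a cluster with the largest intersection with $K$. Suppose that $K\setminus S_K$ is nonempty, and move all of it into $S_K$. Each moved vertex acquires at least $|K|/2$ new cluster-mates in $K$. We account for the change per moved vertex, sharing each pair of moved vertices equally between its ends.

- New pairs in $K$ contribute at least $\frac12(|K|/2-\theta)-\theta$.
- New pairs with $S_K\setminus K$ contribute at least $-2\theta$.
- Broken pairs contribute at least $-\theta$.
- Penalties, including that of $S_K$ if it was a singleton, contribute at least $-\theta$.

The total is at least $|K|/4-6\theta>0$, a contradiction. So $K\subseteq S_K$. By (2), $K$ is a strict majority of $S_K$, so different cores lie in different clusters.

Every $v\in S_K\setminus K$ has $\sigma(v,K)\ge-12\delta k$ and $w(v)\le4k/\eta$. Hence
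$$S_K\setminus K\subseteq\mathrm{near}(K).\tag{3}$$

**Step 3: bound vertices join their options.** Let $v$ be bound with option $K$, and write $w=w(v)$. Lemma 6(c,d) gives $k\le3w$ and $\sigma(v,K)\ge0.89w$. So $\sigma(v,S_K)\ge0.88w$ by (2), and $v$ has at most $0.11w$ early neighbors outside $K$.

If $v$ were in a cluster $S\ne S_K$, then $\sigma(v,S)\le0.11w+3\eta w$ by Step 1. Lemma 6(b) forces $|K|\ge2$, so moving $v$ to $S_K$ adds penalty at most $\eta w$. This move would improve $\mathcal O$. Hence $v\in S_K$.

Thus every non-free vertex is a non-singleton in $\mathcal O$, except for members of cores with $k=1$, which have weight 1. So $\mathcal O$ pays the full penalty on all non-free vertices. Comparing it with an optimal clustering gives
$$\mathrm{cost}(\mathcal O)\le\mathrm{OPT}+\eta W\le(1+15\delta)\mathrm{OPT}.\tag{4}$$

**Step 4: free vertices near cores are expensive.** Put $Z=\sum_Kk_K\,|\mathrm{near}(K)\cap F|$. We claim that $Z=O(\mathrm{OPT})$, with a constant independent of δ. Let $v\in\mathrm{near}(K)\cap F$. There are three cases.

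- If $v\notin S_K$, then $\mathcal O$ cuts at least $k/3$ edges between $v$ and $K$.
- If $v\in S_K$ is uncertified, we use $k\le3w(v)$. Such vertices contribute at most $3\eta W$ to $Z$.
- If $v\in S_K$ is certified, then Lemma 6(d) and (2) give $\sigma(v,S_K)\le(0.9+5\eta)w(v)+13\delta k$. Also $1\le18\delta k$ by Lemma 6(b). By (1), the number of disagreements at $v$ is at least
$$(0.05-5\eta)w(v)-31\delta k\ge0.04\,w(v)\ge k/75.$$

Therefore $Z\le153\,\mathrm{cost}(\mathcal O)+3\eta W=O(\mathrm{OPT})$.

**Step 5: the solution $Y$.** Let the takers of $Y$ be the free vertices in the clusters $S_K$. Let its clusters be the other clusters of $\mathcal O$, which consist of free vertices. Step 1 gives (i).

On pairs inside $F$, the solution $Y$ pays at most what $\mathcal O$ pays, plus the edges between takers in the same $S_K$. By (2) and (3), there are at most $12\delta Z$ such edges. A non-taker $v$ with option $K$ pays $g(v)\le|N(v)\cap K|+\delta k+2\eta w(v)$, and $\mathcal O$ cuts the edges from $v$ to $K$. Thus
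$$\mathrm{cost}_F(Y)\le\mathrm{cost}(\mathcal O)+13\delta Z+2\eta W,$$
which gives (ii).

Let $B$ be the total gain of the sets $K\cup\{\text{bound vertices with option }K\}$. By Lemma 6(d), (2) and (3),
$$\mathrm{gain}(\mathcal O)\le B+\mathrm{val}(Y)+13\delta Z+5\eta W.$$
By Lemma 6(b,c), every solution $X$ satisfies
$$\mathrm{gain}(\bar X)\ge B+\mathrm{val}(X)-19\delta Z-2\eta W.$$
Subtracting, and using (4), Step 4 and Lemma 8, gives (iii). ∎

## 5. From a constant-degree sample to the whole graph

Put $\xi=\zeta^3$ and $\kappa=\xi^{-7}$. Let $\mathcal A$ be the algorithm given by H(α, t) for degree $2\kappa$ and error ξ.

**Lemma 10.** *Let $H$ have $m=O_\varepsilon(n)$ vertices and maximum degree at most Δ, where $\Delta\ge1$. Suppose any neighborhood can be listed in time $\tilde O(\Delta)$. With high probability we can find a clustering of cost at most $\alpha\,\mathrm{OPT}(H)+O(\xi)\Delta m$. This takes $\tilde O(m)$ time, plus $\tilde O(1)$ calls to $\mathcal A$ on graphs with at most $m$ vertices.*

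*Proof.* If $m\le\xi\Delta$, output singletons. Otherwise we can afford to list $\tilde O(m/\Delta)$ neighborhoods, and in particular any polylogarithmic number of them.

We first achieve the bound in expectation. If $\Delta\le\kappa$, read $H$ and run $\mathcal A$. So assume $\Delta>\kappa$.

**Classes.** Assign each vertex independently and uniformly to one of $r=1/\xi$ classes $V_1,\dots,V_r$. Call a vertex *overloaded* if it has more than $2\xi\Delta$ neighbors in some class. This has probability at most $re^{-\xi\Delta/3}\le\xi$.

If $\Delta\ge L$, then with high probability no vertex is overloaded. Otherwise we read $H$ and set the overloaded vertices aside as singletons, at expected cost at most $\xi\Delta m$. Removing vertices does not increase OPT. So we may fix the classes and assume that no vertex is overloaded.

**The sample.** Put each vertex into $R$ independently with probability $p=\kappa/\Delta$, and list the neighborhoods of $R$. Let $R'$ be the set of sampled vertices with at most $2\kappa$ sampled neighbors. Run $\mathcal A$ on $H[R']$, break up clusters with more than $4\kappa+1$ vertices, and add $R\setminus R'$ as singletons.

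Restricting an optimal clustering to $R'$ shows that $\mathbb E\,\mathrm{OPT}(H[R'])\le p^2\mathrm{OPT}(H)$. An edge lies in $H[R]$ but not in $H[R']$ with probability at most $2p^2e^{-\kappa/3}$. So our clustering of $H[R]$ has expected cost at most $p^2(\alpha\,\mathrm{OPT}(H)+O(\xi)\Delta m)$.

Give each sampled vertex *mass* $\omega_v=1/p$. For a clustering of vertices with masses, let Γ be the sum of $\omega_u\omega_v\sigma(u,v)$ over pairs in the same cluster and in different classes. At most $\xi\Delta m$ edges of $H$ lie within classes. So initially
$$\mathbb E\,\Gamma\ge|E(H)|-\alpha\,\mathrm{OPT}(H)-O(\xi)\Delta m.\tag{5}$$

**Lifting.** In phase $i=1,\dots,r$ we replace $R_i=R\cap V_i$ by all of $V_i$, with mass 1.

First remove $R_i$. This leaves a clustering of
$$U=V_1\cup\dots\cup V_{i-1}\cup R_{i+1}\cup\dots\cup R_r.$$
For $v\in V_i$ and a cluster $S$ of $U$, put $f(v,S)=2\omega(N(v)\cap S)-\omega(S)$. We estimate all these numbers within $\xi\Delta$. Then, simultaneously, each $v\in V_i$ joins the cluster with its largest estimate if that estimate exceeds $\xi\Delta$. Otherwise $v$ becomes a singleton.

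A vertex that joins $S$ has $\omega(N(v)\cap S)>\omega(S)/2$. Since no vertex is overloaded, at most $4\xi\Delta$ vertices join $S$ in one phase. Clusters start with mass at most $5\Delta$, so their mass never exceeds $9\Delta$.

To obtain the estimates, sample each $u\in U$ with probability $\pi_u=\min\{1,\omega_uL/\Delta\}$ and list its neighbors. Estimate $\omega(N(v)\cap S)$ by summing $\omega_u/\pi_u$ over the sampled $u\in N(v)\cap S$. Each random term is at most $\Delta/L$ and the mean is at most $9\Delta$, so a Chernoff bound gives the required accuracy. We list $\tilde O(m/\Delta)$ neighborhoods, and only pairs $(v,S)$ that occur in these lists can have a positive estimate of $f$. So a phase takes $\tilde O(m)$ time.

In taking expectations, we analyze the idealized run in which any inaccurate estimate is replaced by the true value. With high probability it coincides with the actual run.

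Let $\beta(v)$ be $\max_Sf(v,S)$ clipped to $[0,3\Delta]$, or 0 if $U$ is empty. Each $v\in V_i$ adds at least $\beta(v)-2\xi\Delta$ to Γ. Each removed $v\in R_i$ had contributed at most $\beta(v)/p$. Indeed, in its cluster it had at most Δ neighbors of mass 1 and at most $2\kappa$ neighbors of mass $1/p$, so its value of $f$ was at most $3\Delta$. Hence phase $i$ decreases Γ by at most
$$2\xi\Delta|V_i|+\mathrm{Err}(\beta),\qquad\text{where}\quad\mathrm{Err}(\beta)=\frac1p\sum_{v\in R_i}\beta(v)-\sum_{v\in V_i}\beta(v).$$

**The black box cannot overfit.** The function β depends on $R_i$, through the output of $\mathcal A$. We claim that nevertheless
$$\mathbb E\,\mathrm{Err}(\beta)\le12\xi\Delta|V_i|+6\xi^2\Delta m.\tag{6}$$
To prove this, we approximate β by a function with a short description. The construction is used only in the analysis.

Let $q=1/(\xi^2\Delta)=\xi^5p$. With fresh coins, put each $u\in U$ into a set $Q$ with probability $q\omega_u$. Give each cluster of $U$ a *tag* $(\chi,s)$, where χ is an independent uniform color out of $\xi^{-5}$ colors, and $s$ is the cluster's mass rounded down to a multiple of $\xi\Delta$. There are $M\le10\xi^{-6}$ possible tags. Let $Q_{\chi,s}$ be the set of members of $Q$ whose cluster has tag $(\chi,s)$. Define
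$$\hat\beta(v)=\max_{(\chi,s)}\Big(\frac{2|N(v)\cap Q_{\chi,s}|}q-s\Big),\quad\text{clipped to }[0,3\Delta].$$

Fix $v\in V_i$ and condition on whether $v\in R$. This does not affect the distribution of $U$. Given the clustering, $|N(v)\cap S\cap Q|/q$ is an unbiased estimate of $\omega(N(v)\cap S)$, with variance at most $\omega(N(v)\cap S)/q$. The sum of these variances over $S$ has expectation at most $\Delta/q$. So the expected maximum error over all $S$ is at most $\sqrt{\Delta/q}=\xi\Delta$.

The expected number of pairs in $N(v)\cap Q$ is at most $(q\Delta)^2=\xi^{-4}$. So two clusters meeting this set share a color with probability at most ξ. If no two do, then $|\hat\beta(v)-\beta(v)|$ is at most $\xi\Delta$ plus twice the maximum error. Hence
$$\mathbb E|\hat\beta(v)-\beta(v)|\le6\xi\Delta$$
under either conditioning. Replacing β by $\hat\beta$ therefore changes $\mathbb E\,\mathrm{Err}$ by at most $12\xi\Delta|V_i|$.

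Now condition only on $U$ and $Q$, which are independent of $R_i$. The function $\hat\beta$ is determined by the tags of the members of $Q$. So it belongs to a fixed family of at most $M^{|Q|}$ functions $h:V_i\to[0,3\Delta]$. For a fixed $h$, the variable
$$J_h=\frac p{3\Delta}\mathrm{Err}(h)=\sum_{v\in V_i}(\mathbf 1[v\in R]-p)\frac{h(v)}{3\Delta}$$
satisfies $\mathbb E\,e^{\xi^2J_h}\le e^{\xi^4pm}$, because $e^x\le1+x+x^2$ on $[0,1]$. By Jensen's inequality,
$$\mathbb E\max_hJ_h\le\xi^{-2}|Q|\ln M+\xi^2pm.$$
Since $\mathbb E|Q|\le qm$, we obtain $\mathbb E\,\mathrm{Err}(\hat\beta)\le3\Delta m(\xi^3\ln M+\xi^2)\le6\xi^2\Delta m$. This proves (6).

**Conclusion.** Summing over the $1/\xi$ phases shows that (5) still holds at the end, with a larger constant. All vertices are now present with mass 1. Each cluster has at most $4\xi\Delta$ vertices from each class, so the gain is at least $\Gamma-2\xi\Delta m$. The expected cost is therefore at most $\alpha\,\mathrm{OPT}(H)+O(\xi)\Delta m$.

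This bound is $O(\Delta m)$. By Markov's inequality, a run exceeds it by at most $\xi\Delta m$ with probability $\Omega(\xi)$. Make $L$ independent runs. If $\Delta\le\kappa$, compute their costs exactly. Otherwise every vertex has $O(\Delta)$ disagreements, so listing $L$ random neighborhoods estimates each cost within $\xi\Delta m$. Return the best run. ∎

**Lemma 11.** *Consider an option problem on a set $P$ of $m$ vertices. Suppose that $G[P]$ has maximum degree at most Δ, that $g\le\Delta$ on $P$, and that neighborhoods in $G[P]$ can be listed in time $\tilde O(\Delta)$. With high probability we can find a solution of cost at most $\alpha\,\mathrm{OPT}_P+O(\zeta)\Delta m$ whose clusters have at most $2\Delta+1$ vertices. This takes $\tilde O(m)$ time, plus $\tilde O(1)$ calls to $\mathcal A$ on $O_\varepsilon(m)$ vertices.*

*Proof.* If $m\le\zeta\Delta$, make every vertex a taker. Otherwise let $b=\lceil\zeta\Delta\rceil$ and round each $g(v)$ down to a multiple of $b$. Since $g$ is integral, this changes any cost by at most $(b-1)m\le\zeta\Delta m$.

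Split the vertices having each positive rounded value $g$ into as few groups of size at most $b$ as possible. For each group, add a new clique of $g$ vertices, completely joined to the group. There are at most $m/b+1/\zeta$ groups. So the resulting graph $H$ has at most $3m/\zeta^2$ vertices and maximum degree at most $2\Delta$. We represent its new edges implicitly.

Placing takers with their cliques shows that $\mathrm{OPT}(H)\le\mathrm{OPT}_P+O(\zeta)\Delta m$. Apply Lemma 10 to $H$. Its additive error is $O(\zeta)\Delta m$, since $\xi=\zeta^3$.

For each resulting cluster $S$, keep $S\cap P$ as a cluster if $|S\cap P|\ge2b$, and otherwise make its members takers.

- In the first case, each $v\in S\cap P$ pays its rounded value, one unit for each edge to its clique. Such an edge either was already cut or leads to a clique vertex $z\in S$. The vertex $z$ has at most $b$ neighbors and at least $b$ non-neighbors in $S\cap P$, and the clustering of $H$ paid for the latter.
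- In the second case, the additional cost is at most $b-1\le\zeta\Delta$ per vertex.

Finally, break up clusters with more than $2\Delta+1$ vertices. ∎

## 6. Maintaining a solution on the free vertices

The following steps run at the end of each update, after the loop of Section 3. A free vertex that has been restamped is treated as leaving $F$ and entering again. By Lemma 7, there are $\tilde O(T)$ entries and exits.

**Separators.** Group the levels into *blocks* of $1/\eta$ consecutive levels, numbered $0,1,\dots$. One level in each block is its *separator*. If the separator carries more than a $2\eta$ fraction of the block's weight, move it to the block's lightest level. Thus the separators have total weight at most $2\eta W$.

Suppose a separator moves. Let $W_0$ be the block's weight at the previous move, or 0 if there was none. Let $x$ be the total weight that has entered or left the block since then. We have $\eta W_0+x>2\eta(W_0-x)$, so the current weight is at most $W_0+x\le3x/\eta$. Weights in a block differ by a factor of at most $D$. So the number of vertices in the block is $O_\varepsilon(1)$ times the number of these entries and exits. All moves together therefore affect $\tilde O(T)$ vertices.

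**Bands.** Band $j\ge1$ consists of the free vertices whose levels lie strictly between the separators of blocks $j-1$ and $j$. Band 0 consists of those below the first separator. There are $O(\log n)$ bands, and they undergo $\tilde O(T)$ entries and exits in total.

The weights in a band $P$ always lie in a fixed interval $[s,Ds]$. For this band put $\Delta=2Ds$. By Lemma 5, $G[P]$ has maximum degree at most Δ. By Lemma 6(c), $g\le\Delta$ on $P$. Also
$$\zeta\Delta|P|\le2\eta\,w(P).\tag{7}$$

We maintain a solution $X_P$ for each band. Vertices that leave are removed from it. Vertices that enter are added as singleton non-takers.

Call the band *overdue* if it has had more than $\zeta|P|$ entries and exits since its last rebuild. An empty band counts as just rebuilt. Call $v\in P$ *hidden* if $d(v)>\Delta/(\eta\zeta)$. For each overdue band, estimate the fraction of hidden vertices within ζ by sampling.

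- If the estimate exceeds $3\zeta$, do nothing.
- Otherwise *rebuild*. Query all degrees in $P$, make the hidden vertices singletons, and apply Lemma 11 to the others. Their neighborhoods can be listed in time $\tilde O(\Delta)$.

**Lemma 12.** *After every update, every band satisfies*
$$\mathrm{cost}_P(X_P)\le\alpha\,\mathrm{OPT}_P+O(\eta)\Big(w(P)+\sum_{v\in P\text{ certified}}d(v)\Big).$$

*Proof.* Removing a vertex does not increase the cost of a solution. Adding one as a singleton increases it by at most $2\Delta$.

At a rebuild on a set $P_0$, at most $4\zeta|P_0|$ vertices are hidden. So the new solution costs at most $\alpha\,\mathrm{OPT}_{P_0}+O(\zeta)\Delta|P_0|$.

Suppose the band is not overdue, and has had $y\le\zeta|P|$ changes since its last rebuild on $P_0$. The vertices that stayed have the same adjacencies and the same values $g$. So the maintained cost has grown by at most $2\Delta y$, while $\mathrm{OPT}_{P_0}\le\mathrm{OPT}_P+2\Delta y$ and $|P_0|\le2|P|$. The claim follows from (7).

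Suppose the band remains overdue. Then more than $2\zeta|P|$ of its vertices are hidden. By Lemma 8, at least $\zeta|P|$ of these are certified. Hence
$$\sum_{v\in P\text{ certified}}d(v)\ge\Delta|P|/\eta.$$
All clusters of $X_P$ have at most $2\Delta+1$ vertices, so $\mathrm{cost}_P(X_P)=O(\Delta|P|)$. The claim follows again. ∎

**Proof of Theorem 1.** Let $X$ be the union of the solutions $X_P$, with the separator vertices added as singletons. The algorithm maintains $\bar X$.

Take $Y$ from Proposition 9, and let $Y_P$ be its restriction to the band $P$. By (i), the levels in a cluster of $Y$ differ by at most one, so no cluster meets two bands. Removing a separator vertex $v$ from $Y$ loses value at most $3w(v)$. Hence
$$\sum_P\mathrm{val}(Y_P)\ge\mathrm{val}(Y)-6\eta W,\qquad\sum_P\mathrm{cost}_P(Y_P)\le\mathrm{cost}_F(Y).$$
Using $\mathrm{OPT}_P\le\mathrm{cost}_P(Y_P)$ together with Lemmas 12 and 8,
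$$\begin{aligned}\mathrm{val}(Y)-\mathrm{val}(X)&\le6\eta W+\sum_P\big(\mathrm{cost}_P(X_P)-\mathrm{cost}_P(Y_P)\big)\\&\le(\alpha-1)\,\mathrm{cost}_F(Y)+O(\delta)\,\mathrm{OPT}.\end{aligned}$$
Parts (ii) and (iii) of Proposition 9 now give $\mathrm{cost}(\bar X)\le(\alpha+O(\delta))\mathrm{OPT}\le(\alpha+\varepsilon)\mathrm{OPT}$. This includes the case $\mathrm{OPT}=0$.

The tests on overdue bands take $\tilde O(1)$ time per update. Each rebuild of a band $P$ follows more than $\zeta|P|$ changes, so the rebuilt bands have total size $\tilde O(T)$. By Lemmas 7 and 11, all work outside $\mathcal A$ is $\tilde O(T)$. The calls to $\mathcal A$ take time $\tilde O(T)\,t(O_\varepsilon(n))$ and make no queries.

The cluster name of a vertex changes only when it is stamped, when it enters or leaves a band, or when its band is rebuilt. So the output array undergoes $\tilde O(T)$ changes. ∎

## 7. Amortization is necessary

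**Proof of Theorem 3.** Suppose the algorithm makes at most $q\ge1$ queries per update. Put $s=20q$, $M=20sq$ and $m=200Mq$. Let $f:[M]\to[m]$ be a uniformly random injection. Consider the following $O(q^3)$ updates.

1. Insert $s$ pairwise non-adjacent *hubs*.
2. Insert $a_1,\dots,a_m$, each adjacent to all hubs.
3. Insert $b_1,\dots,b_M$, with $b_i$ adjacent to all hubs and to $a_{f(i)}$.
4. Delete the hubs.

The final graph is a matching together with isolated vertices, so $\mathrm{OPT}=0$. Any clustering with a finite ratio therefore determines $f$.

Queries made before step 3 reveal nothing about $f$. At most $2Mq$ queries follow. Whenever one of them has some $a_j$ as an argument, we tell the algorithm $f^{-1}(j)$, or that $j$ has no preimage. Call $i$ *exposed* once $f(i)$ has been revealed in this way or by a random-neighbor query at $b_i$.

Given the transcript, the unexposed values of $f$ form a uniformly random injection into the indices whose status has not been revealed. There are at least $m-4Mq-M\ge m/2$ such indices. Exposures have three sources.

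- Each of the at most $4Mq$ arguments exposes a new index with probability at most $2M/m$.
- During step 3, a random-neighbor query at $b_i$ returns $a_{f(i)}$ with probability less than $1/s$.
- Step 4 contains at most $sq$ random-neighbor queries.

So the expected number of exposed indices is at most
$$8M^2q/m+Mq/s+sq=0.14M.$$
With probability at least 0.86, some index stays unexposed. In that case the output determines $f$ correctly with probability at most $2/m$. The overall success probability is below 2/3, so the algorithm fails for some fixed $f$. A correct algorithm must therefore have $n=O(q^3)$. ∎

## References

1. N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. *JCSS*, 2003.
2. S. Assadi, C. Wang. Sublinear time and space algorithms for correlation clustering via sparse-dense decompositions. ITCS 2022.
3. B. Baker. Approximation algorithms for NP-complete problems on planar graphs. *JACM*, 1994.
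4. N. Bansal, A. Blum, S. Chawla. Correlation clustering. *Machine Learning*, 2004.
5. V. Braverman, P. Dharangutte, C. Fan, C. Wang, S. Xie, S. Zhou. Fully dynamic correlation clustering with vertex updates in polylogarithmic update time. arXiv:2611.10184, 2026.
6. N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, L. Vogl. Understanding the cluster LP for correlation clustering. STOC 2024; corrected version arXiv:2404.17509v3.
7. N. Cao, V. Cohen-Addad, E. Lee, S. Li, D. R. Lolck, A. Newman, M. Thorup, L. Vogl, S. Yan, H. Zhang. Solving the correlation cluster LP in sublinear time. STOC 2025; arXiv:2503.20883.
8. The authors of [7]. Static to dynamic correlation clustering. ICALP 2026; arXiv:2504.12060.
9. V. Cohen-Addad, S. Lattanzi, A. Maggiori, N. Parotsidis. Online and consistent correlation clustering. ICML 2022.
10. V. Cohen-Addad, S. Lattanzi, A. Maggiori, N. Parotsidis. Dynamic correlation clustering in sublinear update time. ICML 2024; arXiv:2406.09137.
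11. V. Cohen-Addad, S. Lattanzi, S. Mitrović, A. Norouzi-Fard, N. Parotsidis, J. Tarnawski. Correlation clustering in constant many parallel rounds. ICML 2021.
12. V. Cohen-Addad, E. Lee, S. Li, A. Newman. Handling correlated rounding error via preclustering: a 1.73-approximation for correlation clustering. FOCS 2023.
13. M. Dalirrooyfard, K. Makarychev, S. Mitrović. Sparse-pivot: dynamic correlation clustering for node insertions. ICML 2025; arXiv:2507.01830.
14. D. García-Soriano, A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.
15. O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. *JACM*, 1998.
16. C. Mathieu, W. Schudy. Yet another algorithm for dense max cut: go greedy. SODA 2008.
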